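# Type-II see-saw: probing the LHC elusive triplet-like Higgses beyond the pair threshold at $e^-e^+$ colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Triplet-like Higgses that cascade down to their neutral partners escape the LHC searches. The direct searches proposed for them at 500 GeV and 1 TeV $e^-e^+$ colliders reach 245–535 GeV for a mass-splitting of 30 GeV. We show analytically that such spectra cannot hide from the $W$ mass and the effective weak mixing angle. At one loop, their contributions all have the same sign and are never smaller than the leading heavy-mass terms, while cascade dominance keeps the triplet VEV too small to cancel them. With published error projections, a 250 GeV collider with 500 fb$^{-1}$ would see a $5\sigma$ deviation for a 30 GeV splitting, with no kinematic limit on the mass. At FCC-ee this extends to splittings of 17 GeV, or 10 GeV if the Standard Model theory errors become negligible.

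## I. Introduction

Neutrino masses require an extension of the Standard Model (SM). The type-II see-saw [1] obtains them from one $SU(2)_L$ triplet scalar, whose physical states are $H^{\pm\pm}$, $H^\pm$, $H^0$ and $A^0$. Their collider signals are governed by the mass $m\equiv m_{H^{\pm\pm}}$, the splitting $\Delta m=m_{H^{\pm\pm}}-m_{H^\pm}$ and the triplet vacuum expectation value (VEV) $v_t$. The LHC limits largely disappear for $\Delta m\gtrsim10$ GeV and $v_t\sim10^{-7}$–$10^{-3}$ GeV, where the charged states decay through soft off-shell $W$ bosons [2,5].

Several probes of this region have been proposed.

- Ashanujjaman, Ghosh and Huitu [3] studied $\Delta m=30$ GeV at $e^-e^+$ colliders. Depending on $v_t$, their $5\sigma$ reach is 245–285 GeV at 500 GeV with 500 fb$^{-1}$, and 485–535 GeV at 1 TeV with 1000 fb$^{-1}$.
- At the HL-LHC, same-sign leptons are projected to reach 360 GeV for the same splitting [4]. A search with an initial-state jet addresses masses of 170–250 GeV for $\Delta m=10$–30 GeV [5].
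- A precise $h\to\gamma\gamma$ rate would test a substantial part of the region [6]. It depends on another quartic coupling, however, and has a blind direction (Section III E).

The first two are limited by pair production, and the third by a cancellation. We look for a signal with neither limitation.

The oblique parameters of the triplet are well known [7,8]. They are commonly used to bound $\Delta m$, at present to about 30 GeV [6], and were invoked to raise $m_W$ after the CDF measurement [8]. The sensitivity of $Z$ factories to loops of electroweak multiplets has also been studied [9]. What we add is a guaranteed minimum signal. We prove inequalities for the unexpanded one-loop corrections, and show that they survive every $v_t$ compatible with cascade decays. The resulting reach needs no scan over the other couplings.

Section II specifies the model and the region of interest. The bounds and the reach are derived in Section III, and Section IV gives our conclusions and their limitations. No simulation is used.

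## II. The Higgs triplet

With the doublet $\Phi$ and the $Y=1$ triplet $\Delta$, the potential is [10]

$$
\begin{aligned}
V={}&-m_\Phi^2\Phi^\dagger\Phi+\tfrac{\lambda}{4}(\Phi^\dagger\Phi)^2+m_\Delta^2{\rm Tr}\,\Delta^\dagger\Delta+[\mu\,\Phi^Ti\sigma^2\Delta^\dagger\Phi+{\rm h.c.}]\\
&+\lambda_1\Phi^\dagger\Phi\,{\rm Tr}\,\Delta^\dagger\Delta+\lambda_2({\rm Tr}\,\Delta^\dagger\Delta)^2+\lambda_3{\rm Tr}(\Delta^\dagger\Delta)^2+\lambda_4\Phi^\dagger\Delta\Delta^\dagger\Phi .
\end{aligned}
$$

The neutrino mass matrix is $\sqrt2\,Y^\nu v_t$. For $v_t\ll v=246.22$ GeV, $H^0$ and $A^0$ form one complex field. The states of charge $Q=T_3+1$ then have tree-level masses

$$
m_2^2=M^2+\xi,\qquad m_1^2=M^2,\qquad m_0^2=M^2-\xi,\qquad \xi=-\lambda_4v^2/4 . \tag{1}
$$

The elusive ordering is $\xi\ge0$.

Gauge loops add about 0.88 GeV to the splitting of the pole masses [11]. Whether this is included in a one-loop self-energy is formally a two-loop question. We make the less favourable choice and use only

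$$
m_2-m_1\ge d\equiv\max(\Delta m-0.9~{\rm GeV},\,0). \tag{2}
$$

The two-body widths of $H^{\pm\pm}$ are [12]

$$
\Gamma_{\ell\ell}=\frac{m\,\bar m_\nu^2}{16\pi v_t^2},\qquad
\Gamma_{WW}=\frac{v_t^2m^3f}{4\pi v^4},\qquad f=(1-4z+12z^2)\sqrt{1-4z}. \tag{3}
$$

Here $z=m_W^2/m^2$, and $\bar m_\nu^2=\sum_i m_{\nu_i}^2\ge(0.05~{\rm eV})^2$ [13]. For $m\ge200$ GeV, $f$ increases with $m$ and exceeds 0.39.

For one massless lepton channel in the Fermi limit, the cascade $H^{\pm\pm}\to H^\pm W^{\pm*}$ has $d\Gamma/dq^2=G_F^2|\vec p\,|^3/3\pi^3$, with recoil momentum $|\vec p\,|^2\le\Delta m^2-q^2$. This integrates to at most $\Delta m^5/15\pi^3v^4$. Write the total cascade width as $n$ times this quantity. At $\Delta m=30$ GeV, nine channels with the QCD and $W$-propagator corrections give up to $n\simeq10$. The number falls as the $\tau$ and charm channels close, and $e,\mu,\pi,\rho$ give $n\simeq6$ near 1 GeV. We take $n\le11$ between 0.9 and 30 GeV as an input. Since the width grows with the splitting,

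$$
\Gamma_c\le\frac{11\,(d+0.9~{\rm GeV})^5}{15\pi^3v^4}. \tag{4}
$$

Our reach depends on this input only for $v_t>10^{-3}$ GeV.

We define the *cascade region* by

$$
\xi\ge0,\qquad m\ge200~{\rm GeV},\qquad \Delta m\le30~{\rm GeV},\qquad \Gamma_c\ge\Gamma_{\ell\ell}+\Gamma_{WW}. \tag{5}
$$

Nothing is assumed about the decays of $H^0$ and $A^0$, or about $\lambda_{1,2,3}$ beyond perturbativity. Lighter states are treated in Section III C.

## III. Collider phenomenology

### A. Observables

Let $s,c,t$ be the sine, cosine and tangent of the weak angle, with $c=m_W/m_Z$. Let $s_\ell^2=1-c_\ell^2$ be the effective leptonic mixing parameter at the $Z$ pole. We use the shifts from the SM of two ratios that equal one at tree level in the SM:

$$
R=\delta\ln\frac{m_W^2}{m_Z^2c_\ell^2},\qquad
X=\delta\ln\frac{\pi\alpha}{\sqrt2\,G_Fm_Z^2s_\ell^2c_\ell^2}. \tag{6}
$$

At fixed $\alpha$, $G_F$ and $m_Z$, these definitions give

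$$
\delta s_\ell^2=-\frac{s^2c^2}{c^2-s^2}\,X,\qquad
\frac{2\,\delta m_W}{m_W}=R+\frac{s^2}{c^2-s^2}\,X . \tag{7}
$$

The ratio $R$ is insensitive to the hadronic running of $\alpha$.

### B. Triplet contributions

At tree level, $m_W^2\propto v^2$ and $m_Z^2\propto v^2+2v_t^2$. Both $R$ and $X$ therefore receive $-\tau$, where

$$
\tau=2v_t^2/v^2 .
$$

Exchange of $H^\pm$ interferes destructively with $W$ exchange in muon decay. It adds $|Y^\nu_{e\mu}|^2v^2/2M^2\ge0$ to $X$ and nothing to $R$, so a lower bound may omit it. Eqs. (3)–(5) give $\sum|Y^\nu_{ij}|^2\le8\pi\Gamma_c/m<2\times10^{-5}$, which makes Yukawa loops negligible. We also neglect loops suppressed by $v_t^2/v^2$.

The remaining one-loop effects enter through the transverse self-energies. In the conventions of Ref. [14], and at fixed bare parameters,

$$
\delta\ln m_V^2=\frac{\Pi_{VV}(m_V^2)}{m_V^2},\quad
\delta\ln G_F=-\frac{\Pi_{WW}(0)}{m_W^2},\quad
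\delta\ln\alpha=\Pi'_{\gamma\gamma}(0),\quad
\delta s_\ell^2=-sc\,\frac{\Pi_{\gamma Z}(m_Z^2)}{m_Z^2}. \tag{8}
$$

A scalar pair with squared masses $a,b$ and gauge couplings $g_1,g_2$ contributes $g_1g_2G/16\pi^2$ to $\Pi$. Including the seagull graphs,

$$
G=a\ln a+b\ln b-2\int_0^1\!dx\,D\ln D,\qquad D=xa+(1-x)b-x(1-x)q^2 .
$$

We omit mass-independent multiples of $q^2$, which contain the divergence and cancel in $R$ and $X$. Integrating by parts and setting $u=2x-1$ gives

$$
G(a,b;q^2)=\frac12\int_{-1}^1\!du\;u\,(a-b+uq^2)\ln D . \tag{9}
$$

The photon and $Z$ couple diagonally, with strengths $eQ$ and $g(T_3-s^2Q)/c$. For them $G=q^2L_Q$, where

$$
L_Q(q^2)=\int_0^1\!du\,u^2\ln\!\Big[m_Q^2-\tfrac14(1-u^2)q^2\Big].
$$

The $W$ connects the pairs $(2,1)$ and $(1,0)$, each with strength $g$. Define

$$
\kappa=\frac{g^2}{16\pi^2}=\frac{m_W^2}{4\pi^2v^2},\qquad K=M^2-\tfrac14(1-u^2)q^2,\qquad y=\tfrac12(1+u)\xi .
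$$

The first pair has $D=K+y$. After $u\to-u$, the second has $D=K-y$. Hence $\Pi_{WW}=\kappa(A+q^2B)$, with

$$
A(q^2)=\xi\int_{-1}^1\!du\,u\,{\rm artanh}\frac{y}{K},\qquad
B(q^2)=\frac12\int_{-1}^1\!du\,u^2\ln(K^2-y^2). \tag{10}
$$

We now insert Eq. (8) into Eq. (6). The coefficient of $\kappa L_Q(m_Z^2)$ in $R$ is

$$-T_3(T_3-s^2Q)/c^2=-T_3^2+t^2T_3,$$

and in $X$ it is

$$-(T_3-s^2Q)(T_3-c^2Q)/c^2=T_3/c^2-s^2Q^2 .$$

Summing over the three states,

$$
R+\tau=\kappa\Big[\frac{A(m_W^2)}{m_W^2}+t^2C+F\Big],\qquad
X+\tau=\kappa\Big[\frac{A(0)}{m_W^2}+\frac{C}{c^2}+s^2E\Big], \tag{11}
$$

where

$$
\begin{aligned}
C&=L_2(m_Z^2)-L_0(m_Z^2),\\
F&=B(m_W^2)-L_2(m_Z^2)-L_0(m_Z^2),\\
E&=\textstyle\sum_QQ^2\,[L_Q(0)-L_Q(m_Z^2)].
\end{aligned}
$$

No expansion in $m_Z/M$ or $\xi/M^2$ has been made.

### C. Minimum signal

#### 1. The loop terms

Assume only $\xi\ge0$ and $2m_0>m_Z$. For $0\le q^2\le m_Z^2$ this ensures $0\le y\le\xi<K\le M^2$. Write $K_W$ and $K_Z$ for $K$ at $q^2=m_W^2$ and $m_Z^2$.

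$(i)$ In $A$, combine $u$ with $-u$. The slope of artanh is at least one, so

$$
A=\xi\int_0^1\!du\,u\Big[{\rm artanh}\frac{(1+u)\xi}{2K}-{\rm artanh}\frac{(1-u)\xi}{2K}\Big]
\ge\xi^2\!\int_0^1\!du\,\frac{u^2}{K}\ge\frac{\xi^2}{3M^2}.
$$

$(ii)$ For $C$, use $1/K_Z\ge1/M^2+(1-u^2)m_Z^2/4M^4$ and $\int_0^1u^2(1-u^2)\,du=2/15$:

$$
C=2\int_0^1\!du\,u^2\,{\rm artanh}\frac{\xi}{K_Z}\ge\frac{2\xi}{3M^2}+\frac{\xi m_Z^2}{15M^4}.
$$

$(iii)$ For $F$, the inequalities $y\le\xi<K_Z\le K_W$ give

$$
F=\frac12\int_{-1}^1\!du\,u^2\ln\frac{K_W^2-y^2}{K_Z^2-\xi^2}
\ge2\int_0^1\!du\,u^2\ln\frac{K_W}{K_Z}\ge\frac{t^2m_W^2}{15M^2}.
$$

The last step uses $\ln(K_W/K_Z)\ge(K_W-K_Z)/M^2$ and $m_Z^2-m_W^2=t^2m_W^2$.

$(iv)$ For $E$, use $-\ln(1-x)\ge x$ and then $1/(M^2+\xi)\ge1/M^2-\xi/M^4$:

$$
E\ge\frac{m_Z^2}{30}\Big[\frac{4}{M^2+\xi}+\frac1{M^2}\Big]\ge\frac{m_Z^2}{6M^2}-\frac{2\xi m_Z^2}{15M^4}.
$$

In $C/c^2+s^2E$, the $M^{-4}$ terms combine with the positive factor $1/c^2-2s^2$ and can be dropped. We obtain

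$$
\begin{aligned}
R+\tau&\ge\frac{\kappa}{M^2}\Big[\frac{\xi^2}{3m_W^2}+\frac{2t^2\xi}{3}+\frac{t^2m_W^2}{15}\Big],\\
X+\tau&\ge\frac{\kappa}{M^2}\Big[\frac{\xi^2}{3m_W^2}+\frac{2\xi}{3c^2}+\frac{t^2m_W^2}{6}\Big].
\end{aligned} \tag{12}
$$

These bounds are saturated when $m_Z^2/M^2$ and $\xi/M^2$ tend to zero. As a check, the first two terms reproduce the known heavy-mass results $\alpha T=\lambda_4^2v^2/192\pi^2M^2$ and $S=\lambda_4v^2/6\pi M^2$ [8]. The third corresponds to the parameters $W$ and $Y$ of Ref. [15]. Eq. (12) shows that the sum of all higher powers of $1/M^2$ can only increase the signal.

#### 2. The triplet VEV

The only contribution of the opposite sign is $\tau$. We measure masses in GeV here. At fixed $m$, the right-hand sides of Eq. (12) increase with $m_2-m_1$. By Eq. (2) we may therefore set $M=m-d$ and $\xi=d(2M+d)$. Their common first term then obeys

$$
\frac{\kappa\xi^2}{3m_W^2M^2}\ge\frac{1}{3\pi^2v^2}\Big[d^2+\frac{d^3}{m-d}\Big]. \tag{13}
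$$

A large VEV would restore the diboson decay. The condition $\Gamma_{WW}\le\Gamma_c$, with $f>0.39$, gives

$$
\tau\le\frac{1}{3\pi^2v^2}\,\frac{46\,(d+0.9)^5}{m^3}. \tag{14}
$$

The $d^3$ term of Eq. (13) covers this whenever

$$
46\,(d+0.9)^5(m-d)/d^3\le m^3 .
$$

Since $(m-d)/m^3$ decreases with $m$, it suffices to take $m=200$. On $0.2\le d\le29.1$ the left-hand side first falls and then rises. Its endpoint values are $1.9\times10^6$ and $7.8\times10^6$, both below $200^3$. For $d<0.2$, Eq. (14) is less than $10^{-6}$ of the last terms in Eq. (12), and is covered by the rounding below.

In the remaining terms we use $\xi/M^2\ge2d/m$ and $M\le m$. We take $m_W=80.36$ GeV and $s^2=0.2234$, and round the coefficients down. With $\hat m=m/{\rm TeV}$, Eq. (7) gives our main result: **at one loop, every point of the cascade region satisfies**

$$
\boxed{\begin{aligned}
\delta m_W&\ge\big(0.0314\,d^2+0.116\,d/\hat m+0.0269/\hat m^2\big)~{\rm MeV},\\
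-\delta s_\ell^2&\ge\big(0.174\,d^2+1.45\,d/\hat m+0.26/\hat m^2\big)\times10^{-6},\\
R&\ge\big(0.557\,d^2+1.03\,d/\hat m+0.33/\hat m^2\big)\times10^{-6}.
\end{aligned}} \tag{15}
$$

For $v_t\le10^{-3}$ GeV one has $\tau<4\times10^{-11}$, which is negligible. Eq. (15) then needs no information on the widths, and it extends below 200 GeV as long as $2m_0>m_Z$.

#### 3. A floor from the neutrino masses

The product $\Gamma_{\ell\ell}\Gamma_{WW}$ is independent of $v_t$, a fact familiar from studies of the crossover between the two modes [12,16]. Cascade dominance thus requires

$$
\Gamma_c\ge2\sqrt{\Gamma_{\ell\ell}\Gamma_{WW}}=\frac{\bar m_\nu m^2\sqrt f}{4\pi v^2}.
$$

For $\hat m\ge0.5$, where $f>0.85$, Eq. (4) turns this into $d\ge1.56\,\hat m^{2/5}-0.9$.

Insert this in the first line of Eq. (15), and divide the mass range at $\hat m=0.5,\,0.7,\,1,\,1.3,\,1.7,\,2.4,\,4$. On each interval, each of the three terms is smallest at an endpoint, and the three minima add up to more than 0.1 MeV. Below 0.5 the last term alone exceeds this value, and above 4 the first does. Therefore

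$$
\delta m_W>0.1~{\rm MeV} \tag{16}
$$

at one loop throughout the cascade region, for all $m$, $\Delta m$ and $v_t$. A triplet that generates the neutrino masses cannot both cascade and decouple, although this absolute floor is below the precisions considered next.

### D. Experimental and SM uncertainties

The SM prediction for $m_W$ changes by 0.6 MeV per 0.1 GeV in $m_t$, by 1.0 MeV per $5\times10^{-5}$ in $\Delta\alpha_{\rm had}$, and by 2.6 MeV per 2.1 MeV in $m_Z$ [17]. It changes by 0.13 MeV per $2\times10^{-4}$ in $\alpha_s$ [18]. We add errors in quadrature in three precision scenarios.

**P1: 250 GeV with 500 fb$^{-1}$.** Ref. [17] projects an experimental error of 2.8 MeV on $m_W$ (its Table 1-9). It projects 4.2 MeV on the SM prediction, with $m_t$ known only to 0.5 GeV (its Table 1-3). The total is 5.05 MeV.

**P2: FCC-ee with projected theory errors.** Following Ref. [19], we take 0.5 MeV for the measurement and 1 MeV for missing orders. The input errors are 50 MeV on $m_t$, $5\times10^{-5}$ on $\Delta\alpha_{\rm had}$, 0.1 MeV on $m_Z$ and $2\times10^{-4}$ on $\alpha_s$. The total on $m_W$ is 1.54 MeV.

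**P3: FCC-ee with negligible theory errors.** We use $R$, with errors of 0.24 MeV on $m_W$ and $1.7\times10^{-6}$ on $s_\ell^2$ [20], and the input errors of P2. In units of $10^{-6}$, $m_W$, $s_\ell^2$ and $m_Z$ contribute 6.0, 2.2 and 2.2. The inputs $m_t$ and $\alpha_s$ act mainly through the $\rho$ parameter, for which $X=R$. By Eq. (7) they contribute 5.3 and 2.3. We round the total up to $9\times10^{-6}$.

### E. Discovery reach

The expected significance is at least the bound (15) divided by the total error. Setting it to five gives a quadratic equation for $d$, whose solutions are listed in Table I.

| Scenario | Required shift | $m=200$ GeV | 500 GeV | 1 TeV | any $m$ |
|---|---|---|---|---|---|
| P1 | $\delta m_W=25.25$ MeV | 21.2 | 25.8 | 27.5 | 29.3 |
| P2 | $\delta m_W=7.7$ MeV | 9.3 | 13.2 | 14.8 | 16.6 |
| P3 | $R=4.5\times10^{-5}$ | 5.7 | 8.1 | 9.0 | 9.9 |

*Table I. Splitting $\Delta m$ (GeV) above which the expected one-loop deviation is at least $5\sigma$, for every $v_t$ in the cascade region. The last column keeps only the $d^2$ term.*

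For $\Delta m=30$ GeV, Eq. (15) gives $\delta m_W>32.9$ MeV at every mass up to 535 GeV, the largest reach of Ref. [3]. In P1 this is $6.5\sigma$. The significance is at least $5.9\sigma$ at 1 TeV and never falls below $5.2\sigma$. One measurement thus covers all four signal regions of Ref. [3] and the masses beyond them. It uses a quarter of the energy and half the luminosity of the 1 TeV run.

In P3 the entire range $10\le\Delta m\le30$ GeV is covered. For $\Delta m=10$ GeV, the significance is about $7\sigma$ at 535 GeV and $6\sigma$ at 1 TeV.

Present data are already relevant. CMS finds $m_W=80360.2\pm9.9$ MeV [21], against an SM prediction of $80354\pm6\pm4$ MeV [22]. We leave aside the discrepant CDF value. The difference, $6.2\pm12.2$ MeV, implies $\delta m_W<26.4$ MeV at one-sided 95% confidence level. By Eq. (15), $\Delta m$ must then lie below 21.8, 26.4 and 28.1 GeV for $m=200$, 500 and 1000 GeV. The 30 GeV benchmark is therefore already disfavoured, and the main gain lies in the smaller splittings reached by P2 and P3.

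Finally, we compare with $h\to\gamma\gamma$. The triplet part of the one-loop amplitude is proportional to [6,7]

$$
4\lambda_1k_2+(\lambda_1+\lambda_4/2)\,k_1 ,
$$

where $k_Q>0$ is the scalar loop function divided by $m_Q^2$. It vanishes at

$$
\lambda_1=\frac{|\lambda_4|}{2(1+4k_2/k_1)}\simeq\frac{|\lambda_4|}{10}.
$$

Set $\lambda_3=0$, $p=\Phi^\dagger\Phi$ and $r={\rm Tr}\,\Delta^\dagger\Delta$. The quartic potential is then at least $\lambda p^2/4-|\lambda_4|pr+\lambda_2r^2$, which is positive if $\lambda\lambda_2>\lambda_4^2$. Since $\lambda\simeq0.52$, the choice $\lambda_2=1$ works for $|\lambda_4|\le0.7$. This includes $\Delta m=10$ GeV with $m$ up to 535 GeV. These stable, weakly coupled points have the SM diphoton rate at one loop, yet they deviate by more than $7\sigma$ in P3.

## IV. Summary and outlook

The mass ordering that hides the triplet-like Higgses at the LHC also aligns the signs of their one-loop contributions to $m_W$ and $s_\ell^2$. Cascade dominance in turn prevents a cancellation by the triplet VEV. Together these give the minimum signal of Eq. (15). It removes the 245–535 GeV ceiling on the $5\sigma$ sensitivity of $e^-e^+$ colliders at $\Delta m=30$ GeV, and extends that sensitivity to splittings of 10–17 GeV at FCC-ee.

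Three qualifications apply.

$(i)$ The signal is indirect. Its absence would exclude the stated region. Its presence would establish a departure from the SM with the predicted signs, but identifying the triplet would still require searches such as those of Ref. [3]. We have not extended the reach for direct production.

$(ii)$ The inequalities hold at one loop, so "any mass" means any mass at which perturbation theory applies. Since $|\lambda_4|\simeq8m\Delta m/v^2$, a 1 TeV triplet has $|\lambda_4|\simeq1.3$ for $\Delta m=10$ GeV and about 4 for 30 GeV. We have not computed the two-loop terms, which can be sizeable for large quartic couplings. At 1 TeV, the 30 GeV case stays above $5\sigma$ under a signal reduction of 15% in P1 or 70% in P2. The 10 GeV case tolerates 19% in P3.

$(iii)$ P3 presumes SM calculations well beyond those now available. Even then, splittings below the last row of Table I are not guaranteed to be visible, and they remain a target for dedicated soft-particle searches.
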